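\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exas}[theo]{Examples}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{The Spectrum of a Toral Polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spectrum of the Markov operator of every finite-to-one
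algebraic polymorphism of a torus, using one telescoping sum and one
decreasing chain of lattices. The spectrum is the closed unit disc unless the
associated rational matrix preserves a lattice. In that case it is a closed
subgroup of the circle, with $0$ added if the polymorphism is not an
automorphism.

This simplifies and corrects the spectral theorem of Schmidt and Vershik
(Theorem 2.6 of arXiv:0705.3706), which is false as printed. Of its eight
implications we prove the four true ones, and we refute and replace the other
four. The same lattice condition describes the factors of toral automorphisms.
\end{abstract}

\maketitle

\section{Correspondences and Markov operators}

\begin{defi}
The following terminology comes from \cite{SV}; for polymorphisms of general
measure spaces see \cite{Ve}. Fix $m\ge1$.

\smallskip (1) \textit{Correspondences}. A \emph{finite-to-one correspondence}
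of $\T^m$ is a closed subgroup $\sP\subset\T^m\times\T^m$ whose two projections
to $\T^m$ are surjective and have finite kernels. Its \emph{polymorphism} is
the many-valued map with graph $\sP$. We call $\sP$ an \emph{automorphism} if
both kernels are trivial. Exchanging the two coordinates gives the
correspondence $\sP^*$.

\smallskip (2) \textit{Factors}. A \emph{factor} of $\sP$ is its image under
$\phi\times\phi$, where $\phi$ is a continuous homomorphism of $\T^m$ onto a
compact group. If $\phi$ is the quotient map by a closed subgroup $H$, the
factor is written $\sP_H$. We call $\sP$ \emph{totally nondeterministic} if no
$\sP_H$ with $H\ne\T^m$ is an automorphism.

\smallskip (3) \textit{The Markov operator}. This is the contraction $V=V_\sP$
of $L^2(\T^m)$ given by
\begin{equation}\label{eq:V}
\langle Vf,g\rangle=\int_\sP f(x)\overline{g(y)}\,d\lambda_\sP(x,y),
\end{equation}
where $\lambda_\sP$ is the Haar probability measure of $\sP$. Thus
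$V^*=V_{\sP^*}$. The spectra $\Sp(V)$ and $\Sp(V^*)$ are always taken on the
space $L^2_0$ of functions with integral zero. They are closed subsets of
$\D=\{z\in\mathbb{C}:|z|\le1\}$ and are complex conjugates of each other.
\end{defi}

A \emph{lattice} will mean a subgroup of $\Q^m$ generated by a basis of $\Q^m$.
Given two lattices, each contains a positive integer multiple of the other, so
their intersection is again a lattice. For $\n\in\Z^m$ we put
$\chi_\n(x)=e^{2\pi i\,\n\cdot x}$, and $\perp$ denotes annihilators.

The following parametrization is due to Schmidt and Vershik
\cite[Proposition 2.1 and (2.7)]{SV}. We prove the part that we need.

\begin{prop}\label{p:pairs}
The formula
\begin{equation}\label{eq:pair}
\sP^\perp=\{(\n,-Q^{-1}\n):\n\in\Lambda\}
\end{equation}
is a bijection between the finite-to-one correspondences $\sP$ of $\T^m$ and
the pairs $(Q,\Lambda)$, where $Q\in\GL(m,\Q)$ and $\Lambda$ is a lattice
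contained in $\Z^m\cap Q\Z^m$. The pair of $\sP^*$ is $(Q^{-1},Q^{-1}\Lambda)$,
and $\sP$ is an automorphism if and only if $\Lambda=Q^{-1}\Lambda=\Z^m$.
Moreover,
\begin{equation}\label{eq:characters}
V\chi_\n=
\begin{cases}
\chi_{Q^{-1}\n}&\text{if }\n\in\Lambda,\\
0&\text{if }\n\in\Z^m\smallsetminus\Lambda.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
A closed subgroup $\sP\subset\T^m\times\T^m$ has surjective projections exactly
when $\sP^\perp$ contains no nonzero element of the form $(\n,0)$ or $(0,\n)$.
The kernels are then finite exactly when $\dim\sP=m$, that is, when $\sP^\perp$
has rank $m$. Together these conditions say that the rational span of
$\sP^\perp$ is the graph of an invertible matrix, which we call $-Q^{-1}$. This
gives the bijection, and exchanging coordinates gives the pair of $\sP^*$. The
kernels of the two projections are $\Lambda^\perp\times\{0\}$ and
$\{0\}\times(Q^{-1}\Lambda)^\perp$, whence the criterion for automorphisms.
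Finally, by \eqref{eq:V}, $\langle V\chi_\n,\chi_{\n'}\rangle$ equals $1$ if
$(\n,-\n')\in\sP^\perp$ and $0$ otherwise.
\end{proof}

\section{Spectra of toral polymorphisms}

We say that $Q\in\GL(m,\Q)$ \emph{preserves} a lattice $M$ if $QM=M$. It then
preserves all nonzero rational multiples of $M$, and $|\det Q|=1$. Let $\bS$ be
the unit circle and let $d\le\infty$ be the order of $Q$. We put
$\bS_Q=\{z\in\bS:z^d=1\}$ if $d<\infty$, and $\bS_Q=\bS$ if $d=\infty$.

\begin{theo}\label{t:main}
Let $\sP$ be a finite-to-one correspondence of $\T^m$ with pair $(Q,\Lambda)$
and Markov operator $V$.
\begin{enumerate}
\item If $Q$ preserves no lattice, then $\Sp(V)=\D$.
\item If $Q$ preserves a lattice, then $\Sp(V)=\bS_Q$ when $\sP$ is an
automorphism, and $\Sp(V)=\bS_Q\cup\{0\}$ otherwise.
\end{enumerate}
Since these sets are invariant under conjugation, $\Sp(V^*)=\Sp(V)$.
\end{theo}

\begin{proof}
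The sets $L_k=\{\n\in\Z^m:V^k\chi_\n\ne0\}$ decrease with $k$. They are
lattices, since \eqref{eq:characters} gives
\begin{equation}\label{eq:chain}
L_0=\Z^m,\qquad L_{k+1}=\Lambda\cap QL_k.
\end{equation}
If $\chi_\n,V\chi_\n,\dots,V^k\chi_\n$ are distinct nontrivial characters, then
$f=\sum_{j=0}^kz^{k-j}V^j\chi_\n\in L^2_0$ satisfies
\begin{equation}\label{eq:telescope}
(z-V)f=z^{k+1}\chi_\n-V^{k+1}\chi_\n,\qquad
\|f\|^2=1+|z|^2+\dots+|z|^{2k}.
\end{equation}

(1) Suppose that $\Sp(V)\ne\D$. As the spectrum is closed, $z-V$ is invertible
on $L^2_0$ for some $z$ with $|z|<1$. If $\n\in L_k\smallsetminus L_{k+1}$,
then $V^{k+1}\chi_\n=0$, so there is no repetition among the characters
$\chi_\n,\dots,V^k\chi_\n$, and \eqref{eq:telescope} yields
$$
\|(z-V)f\|\le|z|^{k+1}\|f\|.
$$
For large $k$ this contradicts invertibility. Hence $L_k=L_{k+1}\subset QL_k$
for some $k$, and
$$
|\det Q|^{-1}=[QL_k:L_k]\ge1.
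$$
The same argument for $\sP^*$ gives $|\det Q|\ge1$. So the index is $1$, and
$Q$ preserves $L_k$.

\smallskip
(2) Let $QM=M$, where the lattice $M$ is scaled so that $M\subset\Lambda$. By
\eqref{eq:chain} every $L_k$ contains $M$. As $\Z^m/M$ is finite, there is a
$k\ge1$ with $L_k=L_{k+1}=\Lambda\cap QL_k$, and $|\det Q|=1$ forces
$QL_k=L_k$. Thus $V$ permutes the characters indexed by $L_k$, while $V^k$
annihilates all the others. So $V^k$ is the orthogonal sum of a unitary
operator and a zero operator, and $V^{k+d}=V^k$ if $d<\infty$. By spectral
mapping, $\Sp(V)\subset\bS_Q\cup\{0\}$. By \eqref{eq:characters}, $V$ is
invertible exactly when $\Lambda=Q^{-1}\Lambda=\Z^m$, that is, when $\sP$ is an
automorphism.

It remains to show that each $z\in\bS_Q$ lies in $\Sp(V)$. Let now $k$ be any
integer with $0\le k<d$. Finitely many proper subspaces cannot cover a lattice,
so some nonzero $\n\in M$ is fixed by none of $Q,\dots,Q^k$. Then
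\eqref{eq:telescope} applies and gives $\|f\|^2=k+1$ and $\|(z-V)f\|\le2$. If
$d=\infty$, let $k\to\infty$. If $d<\infty$, take $k=d-1$, for which
$(z-V)f=0$.
\end{proof}

\begin{rema}
The matrix $Q$ preserves a lattice if and only if its characteristic polynomial
has integer coefficients and constant term $\pm1$. For necessity, write $Q$ in
a basis of the lattice. For sufficiency, the lattice
$M=\sum_{j=0}^{m-1}Q^j\Z^m$ satisfies $QM\subset M$ by the Cayley--Hamilton
theorem, and $[M:QM]=|\det Q|=1$.
\end{rema}

Schmidt and Vershik state their result in terms of the groups\footnote{We have
normalized \eqref{eq:pair} so that \eqref{eq:characters} agrees with
\cite[(2.7)]{SV}, the formula used in their proof. Following \cite[(2.5)]{SV}
instead would replace $(Q,\Lambda)$ by $(-Q^{-1},Q^{-1}\Lambda)$. Corollary
\ref{c:xi} and the counterexamples below hold with either convention, since $Q$
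and $-Q^{-1}$ preserve the same lattices.}
$$
\Xi^\pm=\{\n\in\Lambda:Q^{\mp k}\n\in\Z^m\text{ for all }k\ge0\}.
$$
With $\Sigma=\Sp(V)=\Sp(V^*)$, the assertions of \cite[Theorem 2.6]{SV} are as
follows.
\begin{enumerate}
\item[(S1)] $\Sigma=\{0\}\iff\sP$ is totally nondeterministic.
\item[(S2)] $\Sigma=\bS\iff\Xi^+=\Xi^-=\Lambda$.
\item[(S3)] $\Sigma\subset\bS\cup\{0\}\iff\Xi^+=\Xi^-\subsetneq\Lambda$.
\item[(S4)] $\Xi^-\not\subset\Xi^+\implies\Sp(V)=\D$.
\item[(S5)] $\Xi^+\not\subset\Xi^-\implies\Sp(V^*)=\D$.
\end{enumerate}
The implications $\Leftarrow$ in (S1) and (S2), and both implications in (S3),
are false (Examples \ref{e:counter}). The next corollary contains the other
four implications, together with corrected forms of (S1)--(S3).

\begin{coro}\label{c:xi}
Let $\sP$ be a finite-to-one correspondence of $\T^m$.
\begin{enumerate}
\item $\Sigma$ is never $\{0\}$. If $\Sigma\ne\D$, then $\sP_H$ is an
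automorphism for some finite subgroup $H$. In particular, $\Sigma=\D$ if $\sP$
is totally nondeterministic.
\item $\Sigma=\bS$ if and only if $\sP$ is an automorphism of infinite order.
In this case $\Xi^+=\Xi^-=\Lambda$.
\item $\Sigma\subset\bS\cup\{0\}$ if and only if $\Xi^+=\Xi^-$ and this group
has finite index in $\Lambda$.
\item If $\Xi^+\ne\Xi^-$, then $\Sp(V)=\Sp(V^*)=\D$.
\end{enumerate}
\end{coro}

\begin{proof}
Assertion (2) and the first claim of (1) can be read off from Theorem
\ref{t:main} and Proposition \ref{p:pairs}.

Suppose that $\Sigma\ne\D$, so that $Q$ preserves a lattice $M\subset\Lambda$.
The group $H=M^\perp$ is finite, and the annihilator of $\sP_H$ is
$$
\sP^\perp\cap(M\times M)=\{(\n,-Q^{-1}\n):\n\in M\}.
$$
Hence $\sP_H$ is the automorphism dual to $Q|_M$, which proves (1). Next choose
$q\ge1$ with $\Z^m\subset q^{-1}M$. Since $Q$ permutes the finite set
$q^{-1}M/M$, the condition $Q^k\n\in\Z^m$ is periodic in $k\in\Z$ for each
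$\n\in\Lambda$. Therefore $\Xi^+=\Xi^-\supset M$. This proves (4) and one half
of (3).

Conversely, if $\Xi^+=\Xi^-$ has finite index in $\Lambda$, then
$\bigcap_{k\in\Z}Q^k\Z^m$ contains this group and is thus a lattice. It is
preserved by $Q$, and Theorem \ref{t:main} (2) applies.
\end{proof}

\section{Examples and factors of automorphisms}

\begin{exas}\label{e:counter}
(1) Let $\sP=\{(x,y)\in\T^2:3x=2y\}=\{(2t,3t):t\in\T\}$, as in
\cite[Examples 3.2 (1)]{SV}. Here $Q=3/2$, $\Lambda=3\Z$ and
$\Xi^+=\Xi^-=\{0\}$. Every proper closed subgroup of $\T$ is the kernel of
multiplication by some $q\ge1$, and $q\sP=\sP$. So $\sP$ is totally
nondeterministic. But $Q$ preserves no lattice, and $\Sigma=\D$. This refutes
$\Leftarrow$ in (S1) and in (S3).

The failure of (S1) can also be seen directly: $V^k\chi_{3^k}=\chi_{2^k}$ for
all $k$, so the spectral radius of $V$ on $L^2_0$ is $1$.

\medskip (2) Let $m=2$,
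$Q=\left(\begin{smallmatrix}1&2\\1/2&0\end{smallmatrix}\right)$ and
$\Lambda=2\Z\times\Z$ (compare \cite[Examples 3.2 (2)]{SV}). Then
$Q\Lambda=\Lambda$, so $\Xi^+=\Xi^-=\Lambda$. The matrix $Q$ has characteristic
polynomial $t^2-t-1$ and hence infinite order, and $\Lambda\ne\Z^2$. Thus
$\Sigma=\bS\cup\{0\}$. This refutes $\Leftarrow$ in (S2) and $\Rightarrow$ in
(S3).
\end{exas}

Schmidt and Vershik also show that the factor of a toral automorphism by a
finite subgroup has a further factor, again by a finite subgroup, which is an
automorphism \cite[Theorem 3.3]{SV}. This is contained in the following
spectral criterion.

\begin{theo}\label{t:factor}
A finite-to-one correspondence $\sP$ of $\T^m$ is a factor of an automorphism
of some torus if and only if $\sP$ is connected and $\Sp(V)\ne\D$. In this case
$\sP_H$ is an automorphism for some finite subgroup $H\subset\T^m$.
\end{theo}

\begin{proof}
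Let $A\in\GL(l,\Z)$, and let $B$ be an integer $l\times m$ matrix of rank $m$.
The factors on $\T^m$ of automorphisms of $\T^l$ are the connected groups
$$
\sP'=\{(B^\top t,B^\top At):t\in\T^l\}.
$$
By \eqref{eq:pair}, $\sP'\subset\sP$ if and only if $BQ=A^\top B$.

If $\sP=\sP'$, this equation shows that $Q$ preserves the lattice
$\{v\in\Q^m:Bv\in\Z^l\}$. Hence $\Sp(V)\ne\D$, and Corollary \ref{c:xi} (1)
provides $H$.

Conversely, let $\sP$ be connected with $\Sp(V)\ne\D$. Then $Q$ preserves a
lattice $M$, which we scale so that $M\supset\Z^m$. Choose $B\in\GL(m,\Q)$ with
$BM=\Z^m$. Then $B$ is an integer matrix, and $A=(BQB^{-1})^\top$ lies in
$\GL(m,\Z)$. The resulting $\sP'$ is a closed $m$-dimensional subgroup of the
connected $m$-dimensional group $\sP$, so $\sP'=\sP$.
\end{proof}

\begin{rems}
(1) The proof in \cite{SV} sorts the orbits of characters by type and treats
the types separately, relying on the description of nondeterminism in Theorem
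2.3 of that paper. In the proofs of (S1) and (S3), an infinite orthogonal sum
of nilpotent Jordan blocks is taken to have spectrum $\{0\}$. It is a classical
fact that the spectrum of such a sum is $\D$ when the block sizes are
unbounded. A repair along those lines would therefore also have to decide when
the sizes are bounded. The proof of Theorem \ref{t:main} needs neither the
classification of orbits nor any result on nondeterminism.

\medskip (2) The functions $f$ in \eqref{eq:telescope} are the standard
approximate eigenvectors of shift operators. They are finite versions of the
geometric series used for (S4) in \cite{SV}. The lattices $L_k$ describe the
projections $V^{*k}V^k$, which also underlie the Halmos--Wallen decomposition
of an operator whose powers are all partial isometries \cite{HW,HRT}; that
decomposition is not used here. Markov operators of algebraic polymorphisms are
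studied as partial isometries in \cite[Section 4]{CV} and, for locally compact
groups, in \cite{Ne}.

\medskip (3) Everything said here about \cite{SV} refers to the arXiv text. The
journal version has an erratum \cite{SVe}, which I have not been able to
consult. It may contain some of the corrections above, and I claim no priority
for them.
\end{rems}

\end{document}
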